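\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}

\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mat}{\mathbf}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Linear eigenvalue statistics of elliptic matrices]{A short proof of the central limit theorem for linear eigenvalue statistics of elliptic random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of O'Rourke and Renfrew \cite{OR} that analytic linear eigenvalue statistics of real elliptic random matrices have Gaussian fluctuations. The proof expands the characteristic polynomial in centered cycles and needs no resolvent or singular value estimates. As a by-product, the assumption of $6+\tau$ moments is reduced to the finiteness of the moments that appear in the limiting covariance.
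\end{abstract}

\maketitle

\section{Introduction}

For many random matrices, the sum of a regular test function over the eigenvalues has Gaussian fluctuations of order one. Proofs of this fact often study the resolvent, which is hard to control when the matrix is not normal. This note shows that for elliptic random matrices the determinant is much easier to work with.

\subsection{Elliptic random matrices}
The following model goes back to Girko \cite{Gi}.

\begin{definition}[Real elliptic random matrix]
A real random matrix $\mat Y_N=(y_{ij})_{i,j=1}^N$ is \emph{elliptic} with atom variables $(\xi_1,\xi_2),\zeta$ if each pair $(y_{ij},y_{ji})$ with $i<j$ has the law of $(\xi_1,\xi_2)$, each $y_{ii}$ has the law of $\zeta$, and all these pairs and diagonal entries are jointly independent.
\end{definition}

Suppose that the atom variables are centered and that $\xi_1,\xi_2$ have variance one. We set
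\[ \mat X_N:=\frac{1}{\sqrt N}\mat Y_N,\qquad \rho:=\E[\xi_1\xi_2]\in[-1,1]. \]
Real symmetric Wigner matrices have $\rho=1$, and matrices with iid entries have $\rho=0$. When $|\rho|<1$, the elliptic law \cite{Na,NO} says that the eigenvalues of $\mat X_N$ become uniformly distributed on
\[ \cE_\rho:=\{u+\rho\bar u: u\in\C,\ |u|\le1\}. \]
This is the closed ellipse with semi-axes $1+\rho$ and $1-\rho$. We use the same notation for $\rho=\pm1$, when it is a segment.

\subsection{Fluctuations of linear eigenvalue statistics}
Write $\tr f(\mat X_N)$ for the sum of $f$ over the eigenvalues of $\mat X_N$, counted with multiplicity. Central limit theorems for this sum can be found in \cite{BY,Sh} for Wigner matrices and in \cite{NP,RS} for iid matrices. The general real elliptic case is the main result of O'Rourke and Renfrew \cite[Theorem 2.2]{OR}. They assume that $f$ is analytic near $\cE_\rho$ and that, for some $\tau>0$,
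\begin{equation}\label{eq:C0}
\E|\xi_1|^{6+\tau}+\E|\xi_2|^{6+\tau}+\E|\zeta|^{4+\tau}<\infty.
\end{equation}
Their proof first bounds the least singular value of $\mat X_N-z\mat I$ outside the ellipse. It then applies the martingale central limit theorem to the trace of the resolvent, and obtains the covariance through a long resolvent expansion. We know of no other proof in this generality.

\subsection{Characteristic polynomials}\label{sec:earlier}
We follow the approach of Bordenave, Chafa\"i and Garc\'ia-Zelada \cite{BCG}. For iid matrices they prove that $\det(\mat I-s\mat X_N)$ converges to a random analytic function with no zeros in the unit disk, using orthogonality for tightness and a moment computation for sums over cycles. They point out that a central limit theorem follows by contour integration. Fran\c cois and Garc\'ia-Zelada \cite{FG} introduced the normalization \eqref{def:FN} below. They found its limit for the complex Gaussian elliptic ensemble, using asymptotics of the Hermite kernel and an analysis of traces of Chebyshev polynomials.

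The closest work is that of Koehler and Leung \cite{KL}, who treat $\alpha$-determinants of Hermitian Wigner matrices with four moments. They resum the cycle expansion over matchings, obtain a Wick exponential in the limit, and deduce a central limit theorem. Identity \eqref{eq:resum} below is the elliptic form of that resummation, and our limit has the same structure as theirs. The link between expected determinants and matchings is classical \cite{GG}, and it is also used in the proof of the elliptic law by Han and Song \cite{HS}. Mohanty and Rajaraman \cite{MR} count outlying eigenvalues by Jensen's formula, as we do in Lemma \ref{lemma:var}.

We combine these ideas with two short arguments. The first (Lemmas \ref{lemma:expansion} and \ref{lemma:poisson}) bounds every term of the expansion, for all $\rho\in[-1,1]$ at once, by recognizing a Poisson probability. The second (Lemma \ref{lemma:var}) turns a first moment bound on the determinant into a variance bound on $\tr f(\mat X_N)$. This lets us center by the expectation, as \cite{OR} does, without any rate for the probability of an outlier.

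\section{New results}

\begin{definition}[Condition {\bf C1}]
The atom variables satisfy condition {\bf C1} if $\xi_1,\xi_2,\zeta$ are centered, $\E\xi_1^2=\E\xi_2^2=1$, $\sigma^2:=\E\zeta^2<\infty$, and $\E[\xi_1^2\xi_2^2]<\infty$.
\end{definition}

The map $J(s):=s^{-1}+\rho s$ takes the circle $|s|=t$ bijectively onto the ellipse with semi-axes $t^{-1}\pm\rho t$. As $t$ increases from $0$ to $1$, these semi-axes decrease strictly from $\infty$ to $1\pm\rho$. So $J$ maps $\{0<|s|<1\}$ conformally onto $\C\setminus\cE_\rho$. We write its inverse as $-m(z)$. Explicitly,
\[ m(z)=\frac{-z+\sqrt{z^2-4\rho}}{2\rho}\quad(\rho\ne0),\qquad m(z)=-\frac1z\quad(\rho=0), \]
where the square root behaves like $z$ at infinity. For $z,w\notin\cE_\rho$ and $t=m(z)m(w)$, put
\[ \beta(z,w):=\sigma^2-\rho-1-\frac{\log(1-\rho t)+\log(1-t)}{t}+\frac{\E[\xi_1^2\xi_2^2]-2\rho^2-1}{2}\,t \]
and $\upsilon(z,w):=\partial_z\partial_w\big[m(z)m(w)\beta(z,w)\big]$. For $\delta>0$, let $\cE_{\rho,\delta}:=\{z:\dist(z,\cE_\rho)\le\delta\}$, and let $\cC$ be its boundary, oriented counterclockwise.

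\begin{theorem}[Main result]\label{thm:clt}
Assume condition {\bf C1} and fix $\delta>0$. Let $f_1,\dots,f_q$ be bounded Borel functions on $\C$ that are analytic in a neighborhood of $\cE_{\rho,\delta}$ and satisfy $f_j(z)+f_j(\bar z)\in\R$ on $\cE_{\rho,\delta}$. Then
\[ \big(\tr f_j(\mat X_N)-\E\tr f_j(\mat X_N)\big)_{j=1}^q \]
converges in distribution to a real centered Gaussian vector $(\cG(f_j))_{j=1}^q$ with
\begin{align}
\E[\cG(f_i)\cG(f_j)]&=-\frac1{4\pi^2}\oint_{\cC}\oint_{\cC}f_i'(z)f_j'(w)\,m(z)m(w)\beta(z,w)\,dz\,dw\label{eq:cov}\\
&=-\frac1{4\pi^2}\oint_{\cC}\oint_{\cC}f_i(z)f_j(w)\,\upsilon(z,w)\,dz\,dw.\notag
\end{align}
\end{theorem}

\begin{remark}
The bound \eqref{eq:C0} gives $\E[\xi_1^2\xi_2^2]<\infty$ by the Cauchy--Schwarz inequality. Thus Theorem \ref{thm:clt} contains \cite[Theorem 2.2]{OR}, including the cases $\rho=\pm1$. For iid matrices it requires only two moments. We neither use nor reprove the least singular value bound that serves as a tool in \cite[Theorem 2.10]{OR}.
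\end{remark}

We derive Theorem \ref{thm:clt} from a statement about the entire function
\begin{equation}\label{def:FN}
F_N(s):=e^{-N\rho s^2/2}\det\big((1+\rho s^2)\mat I-s\mat X_N\big),
\end{equation}
which satisfies $F_N(0)=1$. Let $g_1,g_2,\dots$ be independent real centered Gaussian variables with variances
\[ v_1:=\sigma^2,\qquad v_2:=\tfrac12\var(\xi_1\xi_2),\qquad v_l:=\frac{1+\rho^l}{l}\quad(l\ge3). \]
The $v_l$ are bounded, so
\[ L(s):=\sum_{l\ge1}g_ls^l\qquad\text{and}\qquad V(t):=\sum_{l\ge1}v_lt^l \]
are analytic in the unit disk, almost surely in the case of $L$. Comparing power series, we see that
\begin{equation}\label{eq:V}
\E\big[L(-m(z))L(-m(w))\big]=V\big(m(z)m(w)\big)=m(z)m(w)\beta(z,w).
\end{equation}
Let $\cA_r$ be the Banach space of functions continuous on $|s|\le r$ and analytic on $|s|<r$, with the supremum norm $\|\cdot\|_r$.

\begin{theorem}\label{thm:det}
Assume condition {\bf C1} and let $0<r<1$. Then
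\begin{enumerate}[(i)]
\item $\sup_N\E\|F_N\|_r<\infty$;
\item $F_N$ converges in distribution in $\cA_r$ to
\[ F(s):=(1-\rho s^2)^{-1/2}\exp\Big(-L(s)-\tfrac12V(s^2)\Big). \]
\end{enumerate}
\end{theorem}

\begin{remark}
Part (ii) confirms, for real entries, the limit conjectured in \cite[Section 1.3.2]{FG}, under the moment condition proposed in \cite{BCG}.
\end{remark}

We first explain how Theorem \ref{thm:det} implies Theorem \ref{thm:clt}. Taking $s=-m(z)$ in \eqref{def:FN} gives
\begin{equation}\label{eq:link}
\det(z\mat I-\mat X_N)=A(z)^NF_N(-m(z)),\qquad z\notin\cE_\rho,
\end{equation}
where $A(z):=-e^{\rho m(z)^2/2}/m(z)$ is deterministic, analytic and nonvanishing. Since $|m|<1$ and $m(z)\to0$ at infinity, we can fix $r<1$ such that $|m(z)|<r$ whenever $\dist(z,\cE_\rho)\ge\delta$. By \eqref{eq:link}, the number of eigenvalues at distance at least $\delta$ from $\cE_\rho$ is at most the number $n_N$ of zeros of $F_N$ in $|s|\le r$. Both are counted with multiplicity.

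\begin{lemma}[Variance bound]\label{lemma:var}
Assume Theorem \ref{thm:det}(i). If $f$ is one of the functions in Theorem \ref{thm:clt}, then $\sup_N\E|\tr f(\mat X_N)-\E\tr f(\mat X_N)|^2<\infty$.
\end{lemma}

\begin{proof}
Fix $R\in(r,1)$ and put $M_N:=\|F_N\|_R\ge1$. As $F_N(0)=1$, Jensen's formula gives
\[ \frac1{2\pi}\int_0^{2\pi}\log|F_N(te^{i\alpha})|\,d\alpha=\sum_{|a|<t}\log\frac{t}{|a|}\ge0,\qquad 0<t\le R, \]
where $a$ runs over the zeros of $F_N$. The case $t=R$ bounds $n_N$. Moreover, since $|y|=2y^+-y$, the mean of $\big|\log|F_N|\big|$ over each of these circles is at most $2\log M_N$. Hence
\begin{equation}\label{eq:jensen}
n_N\le\frac{\log M_N}{\log(R/r)},\qquad\int_{|s|\le r}\big|\log|F_N(s)|\big|\,d^2s\le2\pi\log M_N.
\end{equation}

Let $\varphi:=\chi f$, where $0\le\chi\le1$ is smooth, equals $1$ on $\cE_{\rho,\delta}$, and has compact support in the open set where $f$ is analytic. Then
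\[ |\tr f(\mat X_N)-\tr\varphi(\mat X_N)|\le\|f\|_\infty\,n_N. \]
The Laplacian $\Delta\varphi$ is supported in a compact set $K\subset\{z:\dist(z,\cE_\rho)\ge\delta\}$. We sum the identity $\varphi(\lambda)=\frac1{2\pi}\int\Delta\varphi(z)\log|z-\lambda|\,d^2z$ over the eigenvalues and use \eqref{eq:link} to get
\[ \tr\varphi(\mat X_N)=Nc_\varphi+\frac1{2\pi}\int_K\Delta\varphi(z)\log|F_N(-m(z))|\,d^2z, \]
with $c_\varphi$ deterministic. The substitution $z=J(s)$ has bounded Jacobian on $-m(K)$, which is a compact subset of $\{0<|s|<r\}$. So \eqref{eq:jensen} yields
\[ |\tr f(\mat X_N)-Nc_\varphi|\le C\log M_N. \]
Finally, $(\log M_N)^2\le M_N$, and $\E M_N$ is bounded by Theorem \ref{thm:det}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
Let $U\subset\cA_r$ be the open set of functions with no zero in $|s|\le r$. Since $F\in U$ almost surely, Theorem \ref{thm:det}(ii) shows that $F_N\in U$ with probability tending to one. On this event $\cC$ encloses all the eigenvalues. For $f\in\{f_1,\dots,f_q\}$, the residue theorem and \eqref{eq:link} then give
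\[ T_N(f):=\tr f(\mat X_N)-\frac{N}{2\pi i}\oint_{\cC}f(z)\frac{A'(z)}{A(z)}\,dz=\Lambda_f(F_N), \]
where
\[ \Lambda_f(H):=\frac1{2\pi i}\oint_{\cC}f(z)\,\frac{\frac{d}{dz}H(-m(z))}{H(-m(z))}\,dz. \]
The functional $\Lambda_f$ is continuous on $U$, because $-m(\cC)$ is a compact subset of $|s|<r$. By the continuous mapping theorem, $(T_N(f_j))_{j=1}^q$ converges in distribution to $(\Lambda_{f_j}(F))_{j=1}^q$. An integration by parts shows that $\Lambda_f(F)=b(f)+\cG(f)$, where $b(f)$ is deterministic and
\[ \cG(f):=\frac1{2\pi i}\oint_{\cC}f'(z)L(-m(z))\,dz. \]
The variables $\cG(f_j)$ are centered and jointly Gaussian. The first line of \eqref{eq:cov} follows from \eqref{eq:V}, and the second follows by integrating by parts in $z$ and $w$.

We now change the centering. The sequence $T_N(f)$ is tight, and its variance is bounded by Lemma \ref{lemma:var}. Hence $\E T_N(f)$ is bounded, and so $T_N(f)$ is bounded in $L^2$. By uniform integrability, $\E T_N(f)\to b(f)$. Therefore the variables
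\[ \tr f_j(\mat X_N)-\E\tr f_j(\mat X_N)=T_N(f_j)-\E T_N(f_j) \]
converge jointly in distribution to the $\cG(f_j)$.

Lastly, the spectrum of $\mat X_N$ is invariant under conjugation, so $\tr f_j(\mat X_N)$ is real when $F_N\in U$. The imaginary part of $\cG(f_j)$ is thus constant, and being centered it is zero.
\end{proof}

\subsection{Overview and organization}
The rest of the paper proves Theorem \ref{thm:det}. In Section \ref{sec:prelim} we obtain an exact expansion
\[ F_N(s)=\sum_{k=0}^ND_{N,k}\,s^kI_{N,k}(s), \]
in which $D_{N,k}$ is a random sum over disjoint cycles and $I_{N,k}$ is a deterministic one-dimensional Gaussian integral. Section \ref{sec:distr} finds the joint limit of the $D_{N,k}$. Section \ref{sec:tight} bounds the terms of the expansion by a summable sequence, and Section \ref{sec:conclusion} passes to the limit. Only textbook facts are quoted.

\subsection{Notation}
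Limits, and the symbols $O$ and $o$, refer to $N\to\infty$. Constants $C$ may change from line to line, but never depend on $N$ or $k$. We write $d^2z$ for planar Lebesgue measure, $[N]:=\{1,\dots,N\}$, and
\[ p_{N,k}:=\frac{N!}{(N-k)!\,N^k},\qquad0\le k\le N. \]

\section{Preliminary tools}\label{sec:prelim}

\subsection{Cycle expansion}
A \emph{cycle} $\gamma=(i_1\,\cdots\,i_l)$ of length $l\ge1$ is a cyclic permutation of $l$ distinct elements of $[N]$, called its vertices. Its \emph{edges} are the unordered sets $\{i_1,i_2\},\dots,\{i_l,i_1\}$. Thus a cycle of length $1$ or $2$ has a single edge. Define the weight
\[ \omega(\gamma):=N^{-l/2}\cdot\begin{cases}y_{i_1i_1},&l=1,\\ y_{i_1i_2}y_{i_2i_1}-\rho,&l=2,\\ y_{i_1i_2}y_{i_2i_3}\cdots y_{i_li_1},&l\ge3.\end{cases} \]
The point of subtracting $\rho$ is that $N^{l/2}\omega(\gamma)$ is now a product of \emph{centered} factors, one for each edge. The factor for the edge $\{i,j\}$ is a function of $(y_{ij},y_{ji})$, and it has the law of $\zeta$, $\xi_1\xi_2-\rho$, $\xi_1$ or $\xi_2$. By independence we have the following rule.
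\begin{itemize}
\item[$(*)$] A product of cycle weights has mean zero if some edge occurs in exactly one of the cycles.
\end{itemize}
We apply $(*)$ only to products of two square integrable variables, or to bounded weights, so integrability is never an issue.

A \emph{configuration} $\Gamma$ of size $k$ is a set of vertex-disjoint cycles of total length $k$. Equivalently, it is a permutation of a $k$-element subset of $[N]$. Put
\[ \omega(\Gamma):=\prod_{\gamma\in\Gamma}(-\omega(\gamma)),\qquad D_{N,k}:=\sum_{\Gamma\text{ of size }k}\omega(\Gamma), \]
so that $D_{N,0}=1$. Let $Z$ be a standard real Gaussian variable, and fix $\kappa\in\C$ with $\kappa^2=-\rho/N$. Define
\[ I_{N,k}(s):=\E_Z\big[(1+u)^{N-k}e^{-Nu}\big],\qquad u:=\kappa sZ. \]

\begin{lemma}[Expansion]\label{lemma:expansion}
For all $s\in\C$, we have $F_N(s)=\sum_{k=0}^ND_{N,k}\,s^kI_{N,k}(s)$.
\end{lemma}

\begin{proof}
Expand $\det(z\mat I-\mat X_N)$ over permutations, and factor each term over the cycles $\gamma$ of the permutation. Signs included, a fixed point contributes $z-\omega(\gamma)$, a transposition contributes $\kappa^2-\omega(\gamma)$, and a longer cycle contributes $-\omega(\gamma)$. Multiply out, and let $\Gamma$ be the set of cycles for which the summand $-\omega(\gamma)$ is chosen. If $\Gamma$ has size $k$, the other $N-k$ vertices are partitioned in an arbitrary way into singletons of weight $z$ and pairs of weight $\kappa^2$. Since $\E Z^j$ is the number of pairings of $j$ points, these partitions have total weight $\E_Z(z+\kappa Z)^{N-k}$. Therefore
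\begin{equation}\label{eq:resum}
\det(z\mat I-\mat X_N)=\sum_{k=0}^ND_{N,k}\,\E_Z(z+\kappa Z)^{N-k}.
\end{equation}

Let $s\ne0$, and take $z=J(s)$ and $a:=N\kappa s$. Then
\[ s(z+\kappa Z)=1+\kappa s(Z-a),\qquad aZ=Nu,\qquad a^2=-N\rho s^2. \]
For a polynomial $P$ we have $\E P(Z-a)=e^{-a^2/2}\,\E[P(Z)e^{-aZ}]$. This is a change of variable when $a$ is real, and both sides are entire in $a$. Hence
\[ s^N\,\E_Z(z+\kappa Z)^{N-k}=s^ke^{N\rho s^2/2}I_{N,k}(s). \]
Multiplying \eqref{eq:resum} by $s^Ne^{-N\rho s^2/2}$ proves the lemma for $s\ne0$. At $s=0$ both sides equal $1$.
\end{proof}

\subsection{Second moments}
Fix an integer $\theta\ge2\max\{1,\sigma^2,\var(\xi_1\xi_2)\}$.

\begin{lemma}\label{lemma:second}
For $0\le k\le N$, we have $\E D_{N,k}^2\le p_{N,k}(k+1)^\theta$.
\end{lemma}

\begin{proof}
By $(*)$, $\E[\omega(\Gamma)\omega(\Gamma')]=0$ unless $\Gamma$ and $\Gamma'$ have the same edges. In that case $\Gamma'$ arises from $\Gamma$ by reversing some cycles. If $\Gamma$ has size $k$ and consists of $c$ cycles, there are at most $2^c$ such $\Gamma'$, and each has $\E\,\omega(\Gamma')^2\le(\theta/2)^cN^{-k}$. Write $c(\pi)$ for the number of cycles of a permutation $\pi$. The Cauchy--Schwarz inequality gives
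\[ \E D_{N,k}^2\le\binom Nk N^{-k}\sum_{\pi\in S_k}\theta^{c(\pi)}=p_{N,k}\frac{\theta(\theta+1)\cdots(\theta+k-1)}{k!}. \]
The last fraction equals $\prod_{j=1}^{\theta-1}(1+k/j)\le(k+1)^\theta$.
\end{proof}

\subsection{Truncation}
Replace each edge factor $\eta$ in the definition of $\omega(\gamma)$ by
\[ \hat\eta:=\eta\mathbf 1_{\{|\eta|\le\log N\}}-\E\big[\eta\mathbf 1_{\{|\eta|\le\log N\}}\big], \]
and denote the resulting quantities by $\hat\omega(\gamma)$, $\hat\omega(\Gamma)$ and $\hat D_{N,k}$. The new factors are centered and bounded by $2\log N$. Rule $(*)$ still holds, also for products that mix $\omega$ and $\hat\omega$.

\begin{lemma}[Truncation]\label{lemma:trunc}
For fixed $k$, we have $\E(D_{N,k}-\hat D_{N,k})^2\to0$. For fixed $l$, uniformly over cycles $\gamma$ of length $l$,
\begin{equation}\label{eq:pair}
\sum_{\gamma'}\E[\hat\omega(\gamma)\hat\omega(\gamma')]=N^{-l}\big(lv_l+o(1)\big),
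\end{equation}
where $\gamma'$ runs over the cycles of length $l$ with the same edges as $\gamma$.
\end{lemma}

\begin{proof}
The factors $\eta$ have only four possible laws, each square integrable by {\bf C1}. So $\E(\eta-\hat\eta)^2\to0$ uniformly. Replacing the independent factors one at a time gives
\begin{equation}\label{eq:close}
\E\big(\omega(\Gamma)-\hat\omega(\Gamma)\big)^2=o(N^{-k})
\end{equation}
uniformly over configurations of size $k$. There are at most $N^k$ such configurations. By $(*)$, each difference $\omega(\Gamma)-\hat\omega(\Gamma)$ is orthogonal to all but at most $2^k$ of these differences. The first claim follows.

With $\omega$ in place of $\hat\omega$, the sum in \eqref{eq:pair} is exactly $N^{-l}lv_l$. Indeed, for $l\le2$ the only term is $\gamma'=\gamma$. For $l\ge3$, the cycle $\gamma$ contributes $N^{-l}$ and its reversal contributes $\rho^lN^{-l}$. Now apply \eqref{eq:close} to single cycles.
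\end{proof}

\section{Finite dimensional distributions}\label{sec:distr}

Define random variables $d_k$ by
\begin{equation}\label{def:d}
\sum_{k\ge0}d_ks^k=\exp\Big(-L(s)-\tfrac12V(s^2)\Big),\qquad|s|<1.
\end{equation}

\begin{lemma}\label{lemma:fdd}
For fixed $n$, the vector $(D_{N,k})_{k=0}^n$ converges in distribution to $(d_k)_{k=0}^n$.
\end{lemma}

We first recall some facts about Wick products; see \cite[Chapter 3]{Ja}. For a list $\mat l=(l_1,\dots,l_p)$ of positive integers, let $H=t_1g_{l_1}+\dots+t_pg_{l_p}$ and
\[ W(\mat l):=\partial_{t_1}\cdots\partial_{t_p}\exp\big(H-\tfrac12\E H^2\big)\Big|_{t=0}. \]
This is a polynomial in $g_{l_1},\dots,g_{l_p}$, and $W(l)=g_l$ for a list with one entry. Taylor expansion of $\exp(\sum_lt_lg_l-\frac12\sum_lv_lt_l^2)$, evaluated at $t_l=-s^l$, gives
\begin{equation}\label{eq:dW}
d_k=\sum_{p=1}^k\frac{(-1)^p}{p!}\sum_{l_1+\dots+l_p=k}W(l_1,\dots,l_p),\qquad k\ge1.
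\end{equation}
Now take lists $\mat l_1,\dots,\mat l_B$ with concatenation $(l_1,\dots,l_p)$. Call a pairing of the positions $1,\dots,p$ \emph{admissible} if each pair $\{i,j\}$ has $l_i=l_j$ and joins two different lists. Wick's formula states that
\begin{equation}\label{eq:wick}
\E\prod_{b=1}^BW(\mat l_b)=\sum_{\pi\text{ admissible}}\ \prod_{\{i,j\}\in\pi}v_{l_i}.
\end{equation}
It follows by differentiating $\E\prod_b\exp(H_b-\frac12\E H_b^2)=\exp(\sum_{b<b'}\E[H_bH_{b'}])$.

\begin{proof}[Proof of Lemma \ref{lemma:fdd}]
For a list $\mat l=(l_1,\dots,l_p)$, let
\[ S_N(\mat l):=\sum\hat\omega(\gamma_1)\cdots\hat\omega(\gamma_p), \]
where the sum is over tuples of vertex-disjoint cycles in which $\gamma_i$ has length $l_i$. Then $\hat D_{N,k}$ is given by the right side of \eqref{eq:dW} with $S_N$ in place of $W$. By Lemma \ref{lemma:trunc}, it is enough to show that the $S_N(\mat l)$ converge jointly in distribution to the $W(\mat l)$.

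We claim that, for any lists $\mat l_1,\dots,\mat l_B$,
\begin{equation}\label{eq:moments}
\E\prod_{b=1}^BS_N(\mat l_b)\longrightarrow\E\prod_{b=1}^BW(\mat l_b).
\end{equation}
Let $(l_1,\dots,l_p)$ be their concatenation, and let $h:=l_1+\dots+l_p$. The left side is a sum of terms $\E[\hat\omega(\gamma_1)\cdots\hat\omega(\gamma_p)]$, in which cycles from the same list are disjoint. By $(*)$ we may keep only those tuples in which every edge that occurs lies in at least two of the $\gamma_i$. The same is then true of every vertex, so there are at most $h/2$ distinct vertices.

The tuples with fewer than $h/2$ vertices number $O(N^{(h-1)/2})$, and each contributes at most $(2\log N)^hN^{-h/2}$ in absolute value. Their total is $o(1)$.

In the remaining tuples, every vertex lies in exactly two of the $\gamma_i$. Suppose that $\gamma_i$ and $\gamma_j$ share a vertex. An edge of $\gamma_i$ at this vertex lies in a second cycle, which can only be $\gamma_j$, so the other endpoint of the edge is shared as well. Continuing around $\gamma_i$, and then exchanging $i$ and $j$, we see that the two cycles have the same edges. Thus the remaining tuples are exactly those obtained as follows: choose an admissible pairing $\pi$, give the two cycles in each pair the same edges, and make different pairs vertex-disjoint.

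For a given $\pi$, the number of ways to choose the first cycle of every pair is $(1+o(1))\prod_{\{i,j\}\in\pi}N^{l_i}/l_i$. The expectation factors over the pairs, and we sum over the second cycle of each pair using \eqref{eq:pair}. The contribution of $\pi$ therefore tends to $\prod_{\{i,j\}\in\pi}v_{l_i}$. Together with \eqref{eq:wick}, this proves \eqref{eq:moments}.

Applied to lists with one entry, \eqref{eq:moments} and the method of moments show that the $S_N(l)$ converge jointly in distribution to the $g_l$. For a general list, write $W(\mat l)=Q(g_1,\dots,g_j)$ with $Q$ a polynomial. Expanding the square and using \eqref{eq:moments} again, we find that
\[ \E\big(S_N(\mat l)-Q(S_N(1),\dots,S_N(j))\big)^2\longrightarrow\E\big(W(\mat l)-Q(g_1,\dots,g_j)\big)^2=0. \]
The joint convergence follows.
\end{proof}

\section{Tightness}\label{sec:tight}

The integral $I_{N,k}$ can be exponentially large: for example, $I_{N,N}(s)=e^{-N\rho s^2/2}$. The next lemma shows that the factor $p_{N,k}$ in Lemma \ref{lemma:second} compensates for this.

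\begin{lemma}\label{lemma:poisson}
There is an absolute constant $C$ such that, for all $u\in\C$ and $0\le k\le N$,
\[ \sqrt{p_{N,k}}\,\big|(1+u)^{N-k}e^{-Nu}\big|\le C(k+1)^{1/4}e^{N|u|^2/2}. \]
\end{lemma}

\begin{proof}
Put $n:=N-k$ and $x:=N|1+u|^2$, so that $2N\operatorname{Re}u=x-N-N|u|^2$. The square of the left side is then equal to
\[ \frac{N!\,e^N}{N^N}\cdot\frac{x^ne^{-x}}{n!}\cdot e^{N|u|^2}. \]
The middle factor is a Poisson probability, and it is largest when $x=n$. So it is at most $1/c_n$, where $c_n:=n!\,e^n/n^n$ and $c_0:=1$. The first factor is $c_N$. By Stirling's formula, $c_n/\sqrt{n+1}$ lies between two positive constants. Hence
\[ \frac{c_N}{c_n}\le C\sqrt{\frac{N+1}{n+1}}\le C\sqrt{k+1}.\qedhere \]
\end{proof}

For $u=\kappa sZ$ and $|s|\le r<1$, we have $N|u|^2\le r^2Z^2$. Since $\E e^{r^2Z^2/2}=(1-r^2)^{-1/2}$ is finite, Lemma \ref{lemma:poisson} gives
\[ \sqrt{p_{N,k}}\,\|I_{N,k}\|_r\le C(k+1)^{1/4}, \]
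with $C$ depending on $r$. Combining this with Lemma \ref{lemma:second}, we obtain
\begin{equation}\label{eq:term}
\E\big\|D_{N,k}\,s^kI_{N,k}(s)\big\|_r\le C(k+1)^\theta r^k,\qquad0\le k\le N.
\end{equation}

\section{Concluding the proof of Theorem \ref{thm:det}}\label{sec:conclusion}

The right side of \eqref{eq:term} is summable in $k$ and does not depend on $N$. Part (i) therefore follows from Lemma \ref{lemma:expansion}.

For part (ii), fix $k$. For each value of $Z$, we have $u=O(N^{-1/2})$ and $Nu^2=-\rho s^2Z^2$. Hence, uniformly in $|s|\le r$,
\[ (1+u)^{N-k}e^{-Nu}=\exp\big(-\tfrac12Nu^2+o(1)\big)\longrightarrow e^{\rho s^2Z^2/2}. \]
As $p_{N,k}\to1$, Lemma \ref{lemma:poisson} dominates the left side by a multiple of $e^{r^2Z^2/2}$. So, in $\cA_r$,
\[ I_{N,k}(s)\longrightarrow\E e^{\rho s^2Z^2/2}=(1-\rho s^2)^{-1/2}. \]
By Lemma \ref{lemma:fdd}, for each fixed $n$ the partial sum $\sum_{k\le n}D_{N,k}s^kI_{N,k}(s)$ converges in distribution in $\cA_r$ to $(1-\rho s^2)^{-1/2}\sum_{k\le n}d_ks^k$. As $n\to\infty$, these limits converge to $F$ in $\cA_r$ almost surely, by \eqref{def:d}. By \eqref{eq:term}, the expected norm of the difference between $F_N$ and its $n$th partial sum tends to zero as $n\to\infty$, uniformly in $N$. These three facts are the hypotheses of the standard approximation theorem for weak convergence \cite[Theorem 3.2]{Bi}, which shows that $F_N$ converges in distribution to $F$. This proves Theorem \ref{thm:det}, and with it Theorem \ref{thm:clt}. \qed

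\end{document}
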